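\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\scal}[2]{\langle{#1},{#2}\rangle}
\newcommand{\RR}{\mathbb R}
\newcommand{\NN}{\mathbb N}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\To}{\rightrightarrows}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\gra}{\operatorname{gra}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\allowdisplaybreaks

\begin{document}

\title{\sffamily Maximally monotone operators with countable or prescribed graphs on non-reflexive Banach spaces}
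\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
On a reflexive Banach space, the graph of a maximally monotone operator is
homeomorphic to the space, and every point of the domain at which the operator
is locally bounded is an interior point. We determine what remains of these two
classical theorems without reflexivity. On every separable nonreflexive Banach
space, the separable graphs of maximally monotone operators are, up to
homeomorphism, exactly the noncompact Polish spaces. Each of them is realized by
a continuous single-valued operator with closed domain. In particular, there is
a maximally monotone operator which has a countable discrete graph and is locally
bounded everywhere. Thus reflexivity cannot be removed from Rockafellar's local
boundedness theorem of 1969, nor convexity from Vesel\'y's extension of it.
\end{abstract}

\section{Preliminaries}

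Let $X$ be a real Banach space with dual $X^*$, regarded as a subspace of its
bidual $X^{**}$. Topological notions refer to the norm unless we say otherwise.
For $p=(x,x^*)$ and $p'=(y,y^*)$ in $X^{**}\times X^*$, we write
\[
q(p):=\scal{x}{x^*},\qquad [p,p']:=\scal{x}{y^*}+\scal{y}{x^*}.
\]
A set $M\subseteq X\times X^*$ is \emph{monotone} if $q(p-p')\ge0$ for all
$p,p'\in M$, and \emph{strictly monotone} if the inequality is strict whenever
$p\ne p'$. A point $b$ is \emph{monotonically related} to $M$ if $q(b-p)\geq0$
for all $p\in M$. A monotone set is \emph{maximally monotone} if it contains
every point of $X\times X^*$ that is monotonically related to it. These terms are
applied to an operator $A\colon X\To X^*$ through its graph $\gra A$, and
$\dom A:=\{x\mid Ax\ne\varnothing\}$. A map $T\colon D\to X^*$ with
$D\subseteq X$ is viewed as an operator with empty values outside $D$.

\begin{definition}
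An operator $A\colon X\To X^*$ is \emph{locally bounded} at $x\in X$ if $A(U)$
is bounded for some neighbourhood $U$ of $x$. A topological space is
\emph{Polish} if it is separable and completely metrizable.
\end{definition}

Two theorems describe the shape of a maximally monotone operator $A$ on a
reflexive space. The first goes back to Minty \cite{Minty} and says that $\gra A$
is homeomorphic to $X$. The second is due to Rockafellar \cite{Rock69}: if $A$ is
locally bounded at $x\in\dom A$, then $x\in\inte\dom A$. Vesel\'y showed that
reflexivity can be replaced here by convexity of $\overline{\dom A}$ (see
\cite{Phelps}). Whether $\overline{\dom A}$ is always convex was, together with
the sum problem, one of the two central problems of the theory \cite{BY}. A
positive answer would have extended Rockafellar's theorem to all Banach spaces.

Both problems were settled in the negative in 2026. Yang \cite{Yang} disproved
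the sum conjecture on $c_0$ and on related spaces. Bo\c{t} \cite{Bot} simplified
the example and identified the nonconvexity of $\overline{\dom A}$ as its
geometric content. These works are the closest to ours. Their graphs are
disconnected, but they are unions of cosets of a nontrivial subspace, and the
operator of \cite{Bot} is unbounded near every point of its domain. They leave
the following questions open.
\begin{quote}
\emph{Question 1. Let $A$ be maximally monotone and locally bounded at
$x\in\dom A$. Must $x$ be an interior point of $\dom A$?}

\emph{Question 2. Which topological spaces are graphs of maximally monotone
operators on a nonreflexive space? Can such a graph have an isolated point, or
be countable?}
\end{quote}
We answer Question~1 in the negative on every separable nonreflexive space. On
each such space we also answer Question~2 completely for separable graphs, which
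covers all graphs when $X^*$ is separable.

\subsection{Further notation and the underlying idea}

We put $\NN:=\{1,2,\ldots\}$ and $t^\pm:=\max\{\pm t,0\}$. We shall use the
identities $q(p+p')=q(p)+[p,p']+q(p')$ and
\begin{equation}\label{e:conv}
q\big((1-\lambda)p+\lambda p'-p''\big)
=(1-\lambda)q(p-p'')+\lambda q(p'-p'')-\lambda(1-\lambda)q(p-p').
\end{equation}

Our starting point is the construction of Bauschke, Borwein, Wang and Yao
\cite[Theorem~3.6 and Example~4.1]{BBWY}, which builds on work of Gossez
\cite{Gossez} and of Bueno and Svaiter \cite{BuSv}. It uses a triangular operator
$A\colon X^*\to X$ with $\scal{Ax^*}{x^*}=\scal{e}{x^*}^2$ for some
$e\in X^{**}\setminus X$. On $c_0$ this operator is $Af_n=s_{n-1}+s_n$, where
$(f_n)$ are the coordinate functionals, $(s_m)$ is the summing basis, $s_0=0$ and
$e=(1,1,\ldots)$. The identity holds because $\scal{s_m}{f_n}$ is $1$ for
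$n\le m$ and $0$ otherwise.

We use the same triangle nonlinearly. For $\eps,\mu>0$, the points
\[
(y+\eps s_m,\ z-\mu f_{m+1})\qquad(m\text{ large})
\]
form a monotone set. Since $(f_n)$ is weak* null, elements of $X\times X^*$ see
these points, in the limit, as the single point $(y+\eps e,z)$ of
$X^{**}\times X^*$, whatever the value of $\mu$. Since $\scal{e}{f_n}=1$, a large
$\mu$ makes them compatible with other points of that form. We shall insert such
a sequence whenever monotonicity permits, and show that this forces maximality.

Section~\ref{s:aux} contains the known results that we need and two lemmas on
triangular systems. The construction and the main result
(Theorem~\ref{t:main}) are in Section~\ref{s:main}. The answers to the two
questions are deduced in Section~\ref{s:app}.

\section{Auxiliary results}\label{s:aux}

The construction relies on two standard facts.

\begin{fact}[Helly]\label{f:helly}
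\emph{(See \cite[Section~1.9]{Megg}.)} Let $Y$ be a Banach space,
$y^{**}\in Y^{**}$, and let $F\subseteq Y^*$ be finite. Then some $y\in Y$ with
$\|y\|\le\|y^{**}\|+1$ agrees with $y^{**}$ on $F$.
\end{fact}

\begin{fact}\label{f:polish}
\emph{(See \cite[Theorem~4.17]{Kechris}.)} Every Polish space is homeomorphic to
a closed subset of $\RR^\NN$, and hence to a closed subset of $[0,\infty)^\NN$.
\end{fact}

The next three facts are needed only in Section~\ref{s:app}.

\begin{fact}[Minty and Rockafellar]\label{f:minty}
\emph{(See \cite{Minty,Rock70}.)} If $X$ is reflexive and $A\colon X\To X^*$ is
maximally monotone, then $\gra A$ is homeomorphic to $X$.
\end{fact}

\begin{proof}
Renorm $X$ so that $X$ and $X^*$ are locally uniformly rotund \cite{DGZ}. Then
the duality map $J\colon X\to X^*$ is a homeomorphism, and
$(a,a^*)\mapsto Ja+a^*$ maps $\gra A$ continuously onto $X^*$ \cite{Rock70}. If
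$Ja_n+a_n^*\to Ja+a^*$ for points of $\gra A$, then
\[
(\|a_n\|-\|a\|)^2\le\scal{a_n-a}{Ja_n-Ja}\le o(1)\|a_n-a\|.
\]
So $(a_n)$ is bounded and the middle term tends to $0$. Local uniform rotundity
gives $a_n\to a$, and then $a_n^*\to a^*$. Thus the map is a homeomorphism.
\end{proof}

\begin{fact}[Rockafellar / Vesel\'y]\label{f:rock}
\emph{(See \cite[Theorem~1]{Rock69} and \cite[Section~1]{Phelps}.)} Let
$A\colon X\To X^*$ be maximally monotone and locally bounded at $x\in\dom A$. If
$X$ is reflexive, or if $\overline{\dom A}$ is convex, then $x\in\inte\dom A$.
\end{fact}

\begin{fact}\label{f:transfer}
\emph{(See \cite[Theorem~2.17]{BBWY} and \cite[Theorem~2]{Yang}.)} Let $Y$ be a
Banach space and let $T\colon Y\To Y^*$ be maximally monotone.
\begin{enumerate}
\item If $Y$ is a closed subspace of $X$, then
$\{(y,x^*)\in Y\times X^*\mid x^*|_Y\in Ty\}$ is maximally monotone in
$X\times X^*$.
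\item If $L\colon X\to Y$ is a bounded linear surjection, then $L^*TL$ is
maximally monotone.
\end{enumerate}
\end{fact}

Triangular systems in nonreflexive spaces are due to James \cite{James}. We need
a version in which dense sets of vectors and functionals have finite supports.

\begin{lemma}[Triangular coordinates]\label{l:coord}
Let $X$ be separable and nonreflexive. There are countable $\QQ$-linear subspaces
$X_0\subseteq X$ and $Z_0\subseteq X^*$, and bounded families $(s_m)$,
$(v_{k,i})$ in $X_0$ and $(f_n)$, $(v^*_{k,i})$ in $Z_0$, where $m,n,k\in\NN$ and
$i\ge0$, such that the following hold.
\begin{enumerate}
\item $\scal{s_m}{f_n}=1$ if $n\le m$, and $\scal{s_m}{f_n}=0$ if $n>m$.
\item The system $(v_{k,i},v^*_{k,i})$ is biorthogonal, and
$\scal{s_m}{v^*_{k,i}}=\scal{v_{k,i}}{f_n}=0$.
\item $X_0$ is dense in $X$, and the unit ball of $Z:=\overline{Z_0}$ is weak*
dense in that of $X^*$.
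\item For $y\in X_0$ and $z\in Z_0$ there is $N$ such that, for all $n\ge N$ and
$i\geq0$,
\[
\scal{y}{f_n}=\scal{s_n-s_N}{z}=\scal{y}{v^*_{n,i}}=\scal{v_{n,i}}{z}=0.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Take $e_0\in X^{**}\setminus X$ and $\varphi\in X^{***}$ with $\varphi|_X=0$ and
$\varphi(e_0)=1$. Let $(x_n)$ be dense in $X$, and let $(x_n^*)$ be weak* dense in
the dual unit ball. By Fact~\ref{f:helly} we can choose alternately the terms of
bounded sequences $(\tilde f_n)$ in $X^*$ and $(\tilde s_n)$ in $X$ so that
$\tilde f_n$ agrees with $\varphi$ on
$e_0,x_1,\ldots,x_n,\tilde s_1,\ldots,\tilde s_{n-1}$, and $\tilde s_n$ agrees
with $e_0$ on $x_1^*,\ldots,x_n^*,\tilde f_1,\ldots,\tilde f_n$. These sequences
satisfy (i). Put $s_m:=\tilde s_{2m}$, $f_n:=\tilde f_{2n}$, and
\[
v_{k,i}:=\tilde s_{2l+1}-\tilde s_{2l},\qquad
v^*_{k,i}:=\tilde f_{2l+1}-\tilde f_{2l+2},\qquad\text{where }l=2^k(2i+1).
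\]
Both $\scal{v_{k,i}}{\tilde f_m}$ and $\scal{\tilde s_m}{v^*_{k,i}}$ equal $1$ for
$m=2l+1$ and $0$ otherwise, which gives (ii). Let $X_0$ be the rational span of
all $x_n,\tilde s_n$, and $Z_0$ that of all $x_n^*,\tilde f_n$. Then (iii) is
clear. For $y\in X_0$, $z\in Z_0$ and large $n$, we have
$\scal{y}{\tilde f_n}=0$ and $\scal{\tilde s_n}{z}=\scal{e_0}{z}$, which gives
(iv).
\end{proof}

From now on, $e\in X^{**}$ denotes a weak* cluster point of $(s_m)$. By (iv),
\begin{equation}\label{e:unif}
f_n\to0\ \text{uniformly on compact subsets of }X,\qquad
s_m\to e\ \text{uniformly on compact subsets of }Z.
\end{equation}
In particular, $e|_Z$ does not depend on the choice of cluster point. We have
$\scal{e}{f_n}=1$, $\scal{e-s_m}{f_n}\geq0$ and $\scal{e}{v^*_{k,i}}=0$.

The following sliding hump argument deals with the case in which $X^*$ is not
separable.

\begin{lemma}\label{l:hump}
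Let $w^*\in X^*$ satisfy $\scal{e}{w^*}=\liminf_m\scal{s_m}{w^*}$. Then there is
a bounded sequence $(w_r^*)$ in $Z_0$ that converges to $w^*$ pointwise on
$X+\RR e$ and satisfies
\[
\limsup_r\ \sup_m\,\scal{s_m}{w_r^*-w^*}\le0 .
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{l:coord}(iii), some bounded sequence $(u_l^*)$ in $Z_0$ converges
weak* to $w^*$. After adding bounded rational multiples of $f_l$, we also have
$\scal{e}{u_l^*}\to\scal{e}{w^*}$. Fix $r\in\NN$, and take $N_1$ with
$\scal{s_m}{w^*}\ge\scal{e}{w^*}-1/r$ for $m\ge N_1$. Given $N_i$, choose
$l_i\ge r$ such that $u^*_{l_i}-w^*$ has modulus at most $1/r$ at
$e,s_1,\ldots,s_{N_i}$. Then choose $N_{i+1}>N_i$ with
$\scal{s_m-e}{u^*_{l_i}}=0$ for $m\ge N_{i+1}$. Thus
$\scal{s_m}{u^*_{l_i}-w^*}\le2/r$ unless $N_i<m<N_{i+1}$. Each $m$ is exceptional
for at most one $i$. Hence $w_r^*:=\frac1r\sum_{i=1}^ru^*_{l_i}$ satisfies
$\sup_m\scal{s_m}{w^*_r-w^*}\le C/r$, with $C$ independent of $r$.
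\end{proof}

\section{Main result}\label{s:main}

In this section $X$ is separable and nonreflexive, and $P$ is a noncompact Polish
space. Let $t_1,t_2,\ldots\colon P\to[0,\infty)$ be the coordinates of a closed
embedding as in Fact~\ref{f:polish}, and put $t_0:=0$. Choose a closed discrete
set of distinct points $o_1,o_2,\ldots$ in $P$. By Tietze's theorem there is a
continuous $\tau\colon P\to[1,\infty)$ with $\tau(o_k)=k$.

We shall construct a polygonal path $\gamma$ in $X\times Z$, and then perturb
$\gamma\circ\tau$ so as to separate the points of $P$. The construction pairs $e$
only with elements of $Z$, so it does not depend on the choice of $e$.

\paragraph{Targets.}
A \emph{target} is a pair $(y+\eps e,z)$ with $y\in X_0$, $z\in Z_0$,
$\eps\in\QQ$ and $\eps\ge1$. It is \emph{settled at} $k$ if
\[
\scal{y}{f_n}=\scal{e-s_n}{z}=0\quad(n\ge3k),\qquad
\scal{y}{v^*_{l,i}}=\scal{v_{l,i}}{z}=0\quad(l\ge k,\ i\ge0).
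\]
Every target is settled at all large $k$, and $(e,0)$ is settled at all $k$.
Inserting copies of $(e,0)$ where necessary, we list the targets as
$c_j=(y_j+\eps_je,z_j)$, $j\in\NN$, so that each occurs infinitely often and
\begin{equation}\label{e:settled}
c_j\text{ is settled at }k\text{ whenever }j\le k+1.
\end{equation}
Put
\[
\rho_j:=\|y_j\|+\eps_j+\|z_j\|+\sum_n|\scal{y_j}{f_n}|,\qquad
\mu_j:=j\rho_j+\max_{i\le j}|q(c_i-c_j)|.
\]
Fix also a map $\kappa\colon\NN\to\NN$ that takes every value infinitely often
and satisfies $\kappa(k)\le k$.

\paragraph{Perturbations.}
Let $\sigma\colon[1,\infty)\to X$ be the piecewise affine map with
$\sigma(m)=s_m$. The function $t\mapsto\scal{\sigma(t)}{f_n}$ is nonnegative,
nondecreasing, and equal to $1$ for $t\ge n$. For $k\ge2$ and $\xi\in P$, let
$\chi_k(\xi):=(1-|\tau(\xi)-k+1|)^+$. Thus $\chi_k(\xi)>0$ if and only if
$k-2<\tau(\xi)<k$. Define
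\[
C_k(\xi):=2^{-k}\chi_k(\xi)\sum_{i\ge0}2^{-i}
\left(\sigma\big(3k+2+t_i(\xi)\big)-s_{3k+2}+\frac{v_{k,i}}{1+t_i(\xi)},\ \
\frac{v^*_{k,i}}{1+t_i(\xi)}\right).
\]
The map $C_k\colon P\to X\times Z$ is continuous, and its norm is $O(2^{-k})$
uniformly on $P$. Every $f_n$ is nonnegative on its first component. By
Lemma~\ref{l:coord}(ii), we have $0\le q(C_k(\xi))\le2\cdot4^{-k}$ and
\begin{equation}\label{e:Cstrict}
q\big(C_k(\xi)-C_k(\xi')\big)=4^{-k}\sum_{i\ge0}4^{-i}
\left(\frac{\chi_k(\xi)}{1+t_i(\xi)}-\frac{\chi_k(\xi')}{1+t_i(\xi')}\right)^2.
\end{equation}
This number is positive if $\xi\ne\xi'$ and $\chi_k(\xi)>0$.

\paragraph{The recursion.}
At stage $k$ we decide whether the index $k$ is \emph{accepted}. We then select
an accepted index $j(k)\le k$, define the vertex
\begin{equation}\label{e:vertex}
p_k:=\big(y_j+\eps_js_{3k},\ z_j-\mu_jf_{3k+1}\big),\qquad j=j(k),
\end{equation}
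and define a bounded set $M_k\subseteq X\times Z$. At stage $1$ we accept $1$,
and put $j(1):=1$, $\gamma(1):=p_1$ and $M_1:=\{p_1\}$. Stage $k\ge2$ has four
steps.

(a) Accept $k$ if and only if
\begin{equation}\label{e:test}
q(c_k-p)\ge0\quad(p\in M_{k-1}),\qquad
q(c_k-c_j)+\mu_j\eps_k\ge0\quad(j<k\text{ accepted}).
\end{equation}

(b) Put $j(k):=\kappa(k)$ if $\kappa(k)$ has been accepted, and $j(k):=1$
otherwise. This determines $p_k$.

(c) Choose $\nu_k\ge k\max_{j\le k}\rho_j$ so large that
$2^{-k}\nu_k\ge|q(p'-p)|$ for all $p'$ in the segment from $p_{k-1}$ to $p_k$ and
all $p\in M_{k-1}\cup\{c_1,\ldots,c_k\}$. Put
\[
\zeta_k:=\big(-2^{-k}(s_{3k+2}-s_{3k+1}),\ -\nu_kf_{3k+2}\big),
\qquad\text{so that }q(\zeta_k)=2^{-k}\nu_k .
\]
For $t\in[k-1,k]$, define
\begin{equation}\label{e:gamma}
\gamma(t):=(1-\lambda)p_{k-1}+\lambda p_k+\theta\zeta_k,
\end{equation}
where $(\lambda,\theta)$ runs at constant speed along the polygonal line through
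$(0,0)$, $(0,1)$, $(1,1)$, $(1,0)$. At each time, $\lambda\in\{0,1\}$ or
$\theta=1$.

(d) Put
$M_k:=\big\{\gamma(\tau(\xi))+\sum_{l=2}^kC_l(\xi)\mid\xi\in P,\ \tau(\xi)\le k\big\}$.
Taking $\xi=o_k$ shows that $p_k\in M_k$.

Finally, let
\[
\Phi(\xi)=\big(a(\xi),a^*(\xi)\big):=\gamma(\tau(\xi))+\sum_{l\ge2}C_l(\xi),
\qquad M:=\Phi(P).
\]
The map $\Phi\colon P\to X\times Z$ is continuous, and $\Phi(o_k)-p_k\to0$. Every
accepted $j$ equals $j(k)$ for infinitely many $k$, and the corresponding
vertices form a bounded set.

We first check monotonicity, and show that the test \eqref{e:test} accepts enough
targets.

\begin{lemma}\label{l:mono}
The following hold.
\begin{enumerate}
\item If $\xi\neq\xi'$, then $q(\Phi(\xi)-\Phi(\xi'))>0$.
\item If a target $c$ satisfies $\inf_{p\in M}q(c-p)>0$, then $c=c_k$ for some
accepted $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{e:settled} and \eqref{e:vertex},
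\begin{equation}\label{e:cp}
q(c_i-p_k)=q(c_i-c_j)+\mu_j\eps_i\qquad(i\le k,\ j=j(k)).
\end{equation}
This number is nonnegative when $i$ is accepted: for $i\le j$ by the choice of
$\mu_j$, and for $i>j$ by \eqref{e:test}.

(i): We prove by induction that $M_k$ is monotone and that $c_i$ is monotonically
related to $M_k$ for every accepted $i\le k$. For $k=1$ this is \eqref{e:cp}. Let
$k\geq2$. By the induction hypothesis and \eqref{e:test}, every $c_i$ with
$i\le k$ accepted is monotonically related to $M_{k-1}$. Inspection of the terms
used before stage $k$ shows that each $p=(a,a^*)\in M_{k-1}$ satisfies
\[
\scal{a}{f_n}\ge0\quad\text{and}\quad\scal{e-s_n}{a^*}=0\qquad(n\ge3k).
\]
Hence, with $j=j(k)$,
\[
q(p_k-p)=q(c_j-p)+\mu_j\scal{a}{f_{3k+1}}\ge0 .
\]

Now let $p$ be a point of $M_{k-1}$ or one of the $c_i$ with $i\le k$ accepted.
We have just seen that $q(p_{k-1}-p)\geq0$ and $q(p_k-p)\ge0$. Moreover,
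$[\zeta_k,p]\le0$ and $[\zeta_k,p_{k-1}]=[\zeta_k,p_k]=0$. For $\gamma(t)$ as in
\eqref{e:gamma}, it follows that
\[
q(\gamma(t)-p)\ge q\big((1-\lambda)p_{k-1}+\lambda p_k-p\big)+\theta^2\,2^{-k}\nu_k .
\]
The right side is nonnegative if $\lambda\in\{0,1\}$. It is also nonnegative if
$\theta=1$, by the choice of $\nu_k$. For $t,t'\in[k-1,k]$ we have
\[
q(\gamma(t)-\gamma(t'))=(\lambda-\lambda')^2q(p_k-p_{k-1})+(\theta-\theta')^2q(\zeta_k)\ge0.
\]
So $M_k':=M_{k-1}\cup\gamma([k-1,k])$ is monotone, and each $c_i$ with $i\le k$
accepted is monotonically related to it.

The second components of the points of $M_k'\cup\{c_1,\ldots,c_k\}$ are constant
on $\{s_n\mid n\ge3k+2\}$ and vanish at each $v_{k,i}$. Their first components are
annihilated by each $v^*_{k,i}$. Therefore
\begin{equation}\label{e:orth}
[C_k(\xi),p]=0\qquad\big(\xi\in P,\ p\in M_k'\cup\{c_1,\ldots,c_k\}\big).
\end{equation}
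The point of $M_k$ determined by $\xi$ has the form $p+C_k(\xi)$ with
$p\in M_k'$. By \eqref{e:orth}, for two such points and $i\le k$,
\begin{align}
q\big(p+C_k(\xi)-p'-C_k(\xi')\big)&=q(p-p')+q\big(C_k(\xi)-C_k(\xi')\big),\label{e:split1}\\
q\big(c_i-p-C_k(\xi)\big)&=q(c_i-p)+q(C_k(\xi)).\label{e:split2}
\end{align}
This completes the induction.

Let $\xi\ne\xi'$ with $\tau(\xi')\le\tau(\xi)$, and choose $k$ with
$k-2<\tau(\xi)\le k-1$. Then $\chi_k(\xi)>0$, and $C_l$ vanishes at both points
for $l>k$. So (i) follows from \eqref{e:split1} and \eqref{e:Cstrict}.

(ii): Let $\eta>0$ be the infimum, and choose $k\ge2$ with $c_k=c$ and
$2\cdot4^{-k}<\eta$. If $p\in M_{k-1}$ is determined by $\xi$, then
$\Phi(\xi)=p+C_k(\xi)$. Thus \eqref{e:split2} gives
$q(c_k-p)\ge\eta-q(C_k(\xi))>0$. If $j<k$ is accepted, let $r\to\infty$ subject
to $j(r)=j$. By \eqref{e:cp},
\[
q(c_k-c_j)+\mu_j\eps_k=\lim_rq\big(c_k-\Phi(o_r)\big)\ge\eta .
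\]
Hence \eqref{e:test} holds.
\end{proof}

Next we describe $M$ at infinity. For $\tau(\xi)\in[k-1,k]$, with
$(\lambda,\theta)$ as in \eqref{e:gamma}, put
\begin{align*}
\bar f(\xi)&:=(1-\lambda)\mu_{j(k-1)}f_{3k-2}+\lambda\mu_{j(k)}f_{3k+1}+\theta\nu_kf_{3k+2},\\
\bar s(\xi)&:=(1-\lambda)\eps_{j(k-1)}s_{3k-3}+\lambda\eps_{j(k)}s_{3k}
+\sum_{l\ge2}2^{-l}\chi_l(\xi)\sum_{i\geq0}2^{-i}\sigma\big(3l+2+t_i(\xi)\big).
\end{align*}
Define $\bar y,\bar z$ by $a=\bar y+\bar s$ and $a^*=\bar z-\bar f$, and let
\[
h(\xi):=\scal{e}{\bar f(\xi)},\qquad d(\xi):=\sum_n\scal{a(\xi)}{f_n}^- .
\]
The \emph{height} $h(\xi)$ is the sum of the coefficients of $\bar f(\xi)$. It is
bounded on each set $\{\tau\le R\}$.

\begin{lemma}\label{l:est}
The following hold.
\begin{enumerate}
\item On each set $\{h\le R\}$, the maps $\bar y$ and $\bar z$ take values in
compact subsets of $X$ and $Z$. On this set $\bar s$ is a nonnegative combination
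of the $s_m$ with bounded sum of coefficients, and $\Phi$ and $d$ are bounded.
\item As $h(\xi)\to\infty$, we have
\[
\|a(\xi)\|+\|\bar z(\xi)\|+d(\xi)=o(h(\xi)),\qquad q(\Phi(\xi))^-=o(h(\xi)),
\]
and $\scal{y}{\bar f(\xi)}=o(h(\xi))$ uniformly for $y$ in compact subsets of $X$.
\item Suppose that $h(\xi_r)$ is bounded and $(\xi_r)$ has no convergent
subsequence. Then there are a subsequence and $\eta>0$ such that
$\liminf_r\scal{a(\xi_r)}{f_n}\ge\eta$ for all large $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
The pair $(\bar y(\xi),\bar z(\xi))$ is the sum of
$(1-\lambda)(y_{j(k-1)},z_{j(k-1)})+\lambda(y_{j(k)},z_{j(k)})$ and a remainder.
The remainder comes from the first component of $\theta\zeta_k$ and from the
$C_l$ with their $\sigma$-terms removed. Because of the factors $2^{-k}$ and$2^{-l-i}$, it stays in a fixed compact subset of $X\times Z$. Thus there is a
constant $C$ such that at each $\xi$ one of the following holds:
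\begin{itemize}
\item $\lambda\in\{0,1\}$ and, with $j=j(k-1+\lambda)$, we have
$\|a\|+\|\bar z\|+d\le C\rho_j$ and $h\ge\mu_j\ge j\rho_j\geq j$;
\item $\theta=1$, and we have $\|a\|+\|\bar z\|+d\le C\max_{j\le k}\rho_j$ and
$h\ge\nu_k\ge k\max_{j\le k}\rho_j\geq k$.
\end{itemize}

(i): On $\{h\le R\}$, only finitely many $j$ occur in the first alternative and
only finitely many $k$ in the second. All the assertions follow.

(ii): The ratio $(\|a\|+\|\bar z\|+d)/h$ is at most $C/j$ or $C/k$, respectively,
and its numerator is bounded when $j$ or $k$ is. This gives the first estimate.
If $h(\xi)\to\infty$, then $\tau(\xi)\to\infty$, so the indices occurring in
$\bar f(\xi)$ tend to infinity. Hence the last estimate follows from
\eqref{e:unif}. Finally, for a fixed $p\in M$, monotonicity gives
$q(\Phi(\xi))\ge[\Phi(\xi),p]-q(p)$, and the right side is $o(h(\xi))$ by the
other two estimates.

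(iii): We pass to subsequences freely. Suppose that $\tau(\xi_r)\to\infty$. Then
the first alternative holds for large $r$, and we may assume that $j$ is
constant. So $a(\xi_r)-y_j-\eps_js_{m_r}\to0$ for some $m_r\to\infty$, and we can
take $\eta=1$.

Suppose instead that $\tau(\xi_r)$ converges. Then there is $k$ with
$\chi_k(\xi_r)\ge1/3$ for large $r$. Since $P$ is closed in $[0,\infty)^\NN$, we
may assume that $t_i(\xi_r)\to\infty$ for some $i$. For all large $n$, the
functional $f_n$ is nonnegative on the first components of all
$\gamma(\tau(\xi_r))$. It is always nonnegative on the first component of each
term of $C_l$. For large $n$, the $i$-th term of $C_k$ therefore gives
$\liminf_r\scal{a(\xi_r)}{f_n}\ge2^{-k-i}/3$.
\end{proof}

The next result is the reason for inserting the vertices. It says that $M$
enforces the monotonicity constraints of certain points of $X^{**}\times X^*$.

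\begin{proposition}\label{p:real}
Let $b=(x,x^*)\in X\times X^*$ be monotonically related to $M$, and choose the
cluster point $e$ so that $\scal{e}{x^*}=\liminf_m\scal{s_m}{x^*}$. Let
$w=(y+\eps e,w^*)$, where $y\in X$, $\eps>0$, and $w^*\in\alpha x^*+Z$ for some
$\alpha>0$. If $\inf_{p\in M}q(w-p)>0$, then $q(b-w)\ge0$.
\end{proposition}

\begin{proof}
First let $j$ be accepted, and let $k\to\infty$ subject to $j(k)=j$. Then
\[
0\le q\big(b-\Phi(o_k)\big)
=\scal{x-y_j-\eps_js_{3k}}{x^*-z_j}+\mu_j\scal{x}{f_{3k+1}}+o(1).
\]
By \eqref{e:unif} and the choice of $e$, the upper limit of the right side is at
most $q(b-c_j)$. In view of Lemma~\ref{l:mono}(ii), we conclude that
\begin{equation}\label{e:targets}
q(b-c)\ge0\quad\text{for every target $c$ with }\inf_{p\in M}q(c-p)>0 .
\end{equation}

We now approximate $w$ by targets. By \eqref{e:unif},
$\scal{e}{w^*}=\liminf_m\scal{s_m}{w^*}$, so Lemma~\ref{l:hump} provides a
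sequence $(w^*_r)$. Take $y^r\to y$ in $X_0$, and rational $\eps^r\to\eps$ with
$\eps^r\ge\eps/2$. Choose $N_r\to\infty$ such that $\scal{e-s_{N_r}}{w^*_r}=0$
and $\scal{e-s_{N_r}}{x^*}\to0$. Put
\[
\omega:=y+\eps e,\qquad\omega_r:=y^r+\eps^re+(e-s_{N_r}),\qquad c^r:=(\omega_r,w_r^*).
\]
The $c^r$ are targets and form a bounded sequence. Also $q(c^r)\to q(w)$ and
$q(b-c^r)\to q(b-w)$. By \eqref{e:targets}, it suffices to show that
$\inf_{p\in M}q(c^r-p)>0$ for large $r$.

Write $p=\Phi(\xi)$ and suppress $\xi$. Since $\scal{e-s_{N_r}}{\bar f}\ge0$,
Lemma~\ref{l:est}(ii) gives
\[
q(c^r-p)=q(c^r)-\scal{a}{w_r^*}-\scal{\omega_r}{\bar z}+\scal{\omega_r}{\bar f}+q(p)
\ge\tfrac{\eps}{2}h-o(h)
\]
as $h\to\infty$, uniformly in $r$. So there is $R$ such that $q(c^r-p)\ge1$ for
all $r$ whenever $h>R$. On $\{h\le R\}$ we use the identity
\begin{align*}
q(c^r-p)-q(w-p)={}&q(c^r)-q(w)-\scal{\bar y}{w_r^*-w^*}-\scal{\bar s}{w_r^*-w^*}\\
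&-\scal{y^r+\eps^re-\omega}{a^*}-\scal{e-s_{N_r}}{\bar z}+\scal{e-s_{N_r}}{\bar f}.
\end{align*}
By Lemma~\ref{l:est}(i) and \eqref{e:unif}, the terms containing $\bar y$, $a^*$
and $\bar z$ tend to $0$ uniformly on $\{h\le R\}$. By Lemma~\ref{l:hump}, the
term $-\scal{\bar s}{w^*_r-w^*}$ is at least $-o(1)$, again uniformly. The last
term is nonnegative. Thus $q(c^r-p)\ge q(w-p)-o(1)$ uniformly on $\{h\le R\}$, as
required.
\end{proof}

We can now prove the main result.

\begin{theorem}[Prescribed graphs]\label{t:main}
Let $X$ be a separable nonreflexive Banach space, and let $P$ be a noncompact
Polish space. Then there are $D\subseteq X$ and $T\colon D\to X^*$ with the
following properties.
\begin{enumerate}
\item $D$ is closed and homeomorphic to $P$.
\item $T$ is continuous and strictly monotone, and $\gra T$ is homeomorphic to $P$.
\item $T$ is locally bounded at every point of $X$.
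\item $T$ is maximally monotone.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{l:mono}(i), the map $a\colon P\to X$ is injective. Put $D:=a(P)$
and $T:=a^*\circ a^{-1}$, so that $\gra T=M$.

(i): It suffices to show that $(\xi_r)$ has a convergent subsequence whenever
$a(\xi_r)$ converges in $X$. In that case
$\sup_r|\scal{a(\xi_r)}{f_n}|\to0$ as $n\to\infty$, by \eqref{e:unif}. On the
other hand, \eqref{e:settled}, \eqref{e:vertex} and \eqref{e:gamma} give
$\scal{a(\xi)}{f_{3k}}\ge1$ for $\tau(\xi)\in[k,k+1]$. Hence $\tau(\xi_r)$ is
bounded, and so is $h(\xi_r)$. Lemma~\ref{l:est}(iii) now shows that $(\xi_r)$
has a convergent subsequence.

(ii) and (iii): These follow from (i), the continuity of $a^*$, and
Lemma~\ref{l:mono}(i).

(iv): Suppose that $b=(x,x^*)\in(X\times X^*)\setminus M$ is monotonically
related to $M$, and choose $e$ as in Proposition~\ref{p:real}. We shall find a
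point $w$ that contradicts that proposition. We begin by defining
$b'=(x',x'^*)\in X\times X^*$ and $v=(e+u,u^*)$, with $(u,u^*)\in X\times Z$.

\emph{Case 1: $q(b-p)>0$ for all $p\in M$.} Put $b':=b$ and $(u,u^*):=(0,0)$.

\emph{Case 2: $q(b-p^0)=0$ for some $p^0=\Phi(\xi^0)$.} Put $b':=(b+p^0)/2$. By
\eqref{e:conv}, $q(b'-p)\ge\frac12q(p^0-p)$ for $p\in M$. So $b'$ is monotonically
related to $M$, and $q(b'-p)=0$ is possible only for $p=p^0$. Let $d_0$ be the
finite supremum of $d$ on $\{\tau\le\tau(\xi^0)+1\}$. Since $b\ne p^0$ and $Z$
separates the points of $X$, we can choose $(u,u^*)$ so that
\begin{equation}\label{e:v}
[v,b-b']=[v,b'-p^0]\ge d_0+3 .
\end{equation}

In both cases $q(b-b')=0$. Choose $n_1<n_2<\cdots$ with
\[
\sum_i\big(|\scal{x}{f_{n_i}}|+|\scal{x'}{f_{n_i}}|+|\scal{u}{f_{n_i}}|\big)\le1,
\]
and put $v_K:=v-\big(0,\sum_{i\le K}f_{n_i}\big)$ for $K\in\NN$. Then
\begin{equation}\label{e:vK}
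q(v_K)\le q(v)-K+1,\qquad[v_K,b-b']\ge0 .
\end{equation}
The function $\Lambda_K(\xi):=[v_K,b'-\Phi(\xi)]$ satisfies
\begin{equation}\label{e:Lambda}
\Lambda_K(\xi)\ge\big([v,b'-\Phi(\xi)]-d(\xi)-1\big)
+\sum_{i\le K}\scal{a(\xi)}{f_{n_i}}^+ .
\end{equation}
By Lemma~\ref{l:est}, the expression in parentheses is bounded on each set
$\{h\le R\}$, and equals $h+o(h)$ as $h\to\infty$. In particular, there is $C>0$
with $\Lambda_K\ge-C$ on $P$ for all $K$.

We claim that, for some $K$ with $q(v_K)<0$,
\begin{equation}\label{e:claim}
q\big(b'-\Phi(\xi)\big)\le1/K\quad\Longrightarrow\quad\Lambda_K(\xi)\ge1 .
\end{equation}
If not, then for each large $K$ there is $\xi_K$ with
$q(b'-\Phi(\xi_K))\le1/K$ and $\Lambda_K(\xi_K)<1$. By \eqref{e:Lambda}, both
$h(\xi_K)$ and $\sum_{i\le K}\scal{a(\xi_K)}{f_{n_i}}^+$ are bounded. The
conclusion of Lemma~\ref{l:est}(iii) would make these sums unbounded, so a
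subsequence of $(\xi_K)$ converges to some $\xi\in P$. Then $q(b'-\Phi(\xi))=0$.
Thus we are in Case~2, and $\xi=\xi^0$. But \eqref{e:v} and \eqref{e:Lambda} now
give $\liminf\Lambda_K(\xi_K)\ge2$ along the subsequence, a contradiction. The
claim follows.

Fix such a $K$, and let $w:=b'+\delta v_K$ with $\delta>0$. By \eqref{e:claim},
for every $\xi\in P$,
\begin{align*}
q\big(w-\Phi(\xi)\big)&=q\big(b'-\Phi(\xi)\big)+\delta\Lambda_K(\xi)+\delta^2q(v_K)\\
&\ge\min\{\delta,\ 1/K-C\delta\}+\delta^2q(v_K).
\end{align*}
The last expression is positive for small $\delta$. The first component of $w$
lies in $X+\delta e$, and the second lies in $x^*+Z$ or in $\frac12x^*+Z$. So
Proposition~\ref{p:real} gives $q(b-w)\ge0$. However, by \eqref{e:vK},
\[
q(b-w)=-\delta[v_K,b-b']+\delta^2q(v_K)<0 .
\]
This contradiction shows that $M$ is maximally monotone.
\end{proof}

\section{Examples and applications}\label{s:app}

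\subsection{Applications to separable spaces}

We begin with the answer to Question~2.

\begin{corollary}[Classification of graphs]\label{c:class}
Let $X$ be a separable nonreflexive Banach space. A separable topological space
is homeomorphic to the graph of a maximally monotone operator on $X$ if and only
if it is Polish and noncompact. If $X^*$ is separable, as for $c_0$ and the James
space, this describes all graphs.
\end{corollary}

\begin{proof}
Sufficiency is Theorem~\ref{t:main}. Conversely, a maximally monotone set is
closed in $X\times X^*$, and hence completely metrizable. It is also unbounded.
Indeed, if $q(p)=1$, then all large multiples of $p$ are monotonically related to
any given bounded set.
\end{proof}

Thus on $c_0$, $\ell^1$, $L^1[0,1]$ or $C[0,1]$, a maximally monotone graph can
be a half-line, an open M\"obius band, or a copy of the irrationals. The simplest
choice of $P$ answers Question~1.

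\begin{example}[A countable maximally monotone operator]\label{x:count}
Let $X$ be separable and nonreflexive, and apply Theorem~\ref{t:main} with
$P=\NN$. We obtain a maximally monotone operator $T$ with the following
properties.
\begin{enumerate}
\item $\gra T$ is countable, and each of its points is isolated.
\item $\dom T$ is closed and discrete. In particular, $\inte\dom T=\varnothing$.
\item $T$ is locally bounded at every point of $X$.
\end{enumerate}
Hence Fact~\ref{f:rock} is false when its two alternative hypotheses are omitted.
\end{example}

\begin{corollary}[Reflexivity]\label{c:refl}
For a separable Banach space $X\ne\{0\}$, the following are equivalent.
\begin{enumerate}
\item $X$ is reflexive.
\item The graph of every maximally monotone operator on $X$ is homeomorphic to $X$.
\item The graph of every maximally monotone operator on $X$ is uncountable.
\item If a maximally monotone operator on $X$ is locally bounded at a point of
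its domain, then that point is interior to the domain.
\end{enumerate}
\end{corollary}

\begin{proof}
Facts~\ref{f:minty} and~\ref{f:rock} show that (i) implies (ii) and (iv).
Clearly (ii) implies (iii). If (i) fails, then (iii) and (iv) fail by
Example~\ref{x:count}.
\end{proof}

\subsection{Applications to general nonreflexive spaces}

Part of Theorem~\ref{t:main} carries over to nonseparable spaces.

\begin{corollary}\label{c:general}
Let $X$ be a nonreflexive Banach space.
\begin{enumerate}
\item For every noncompact Polish space $P$, there is a maximally monotone
operator on $X$ whose domain is closed and homeomorphic to $P$.
\item If $X$ has a separable nonreflexive quotient, then there is a maximally
monotone operator on $X$ that is locally bounded at every point of $X$ and whose
domain has empty interior.
\end{enumerate}
\end{corollary}

\begin{proof}
(i): By the Eberlein--\v{S}mulian theorem, $X$ has a separable nonreflexive closed
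subspace. Apply Theorem~\ref{t:main} to it, and then Fact~\ref{f:transfer}(i).

(ii): Let $L\colon X\to Y$ be the quotient map, and take $T$ on $Y$ as in
Example~\ref{x:count}. By Fact~\ref{f:transfer}(ii), $L^*TL$ is maximally
monotone. It is locally bounded everywhere because $T$ is. Its domain
$L^{-1}(\dom T)$ has empty interior because $L$ is open.
\end{proof}

\begin{remark}[Strong maximality]
Simons \cite[Problem~5.9]{Simons} asked whether every maximally monotone operator
$A$ is \emph{strongly maximal}. This requires, among other things, that
$Ax\cap W\ne\varnothing$ whenever $W\subseteq X^*$ is nonempty, convex and weak*
compact, and $\max_{w^*\in W}\scal{x-a}{w^*-a^*}\ge0$ for all
$(a,a^*)\in\gra A$. On $c_0$, a negative answer can be read off from the radial
bound in \cite[Theorem~1]{Yang}. The same reasoning applies on every nonreflexive
space to the operator of Corollary~\ref{c:general}(i) with $P=\NN$. Choose a
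convex combination $b=(x,x^*)$ of two points of the graph such that
$\delta:=\operatorname{dist}(x,\dom A)>0$. By \eqref{e:conv}, there is $K>0$ with
$q(b-p)\ge-K$ on $\gra A$. The closed ball $W$ with centre $x^*$ and radius
$K/\delta$ then satisfies the hypothesis, although $Ax=\varnothing$.
\end{remark}

\section{Conclusion}

The triangular systems behind the linear examples of \cite{BBWY} can be used to
build a maximally monotone operator one vertex at a time. On a separable
nonreflexive space, this shows that complete metrizability and noncompactness are
the only topological restrictions on a separable graph. It also shows that
Minty's parametrization and Rockafellar's local boundedness theorem each
characterize reflexivity among separable Banach spaces.

Our method does not decide the following questions.
\begin{enumerate}
\item Does Question~1 have a negative answer on every nonreflexive space?
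Corollary~\ref{c:general}(ii) does not apply to $\ell^\infty$, all of whose
separable quotients are reflexive.
\item Which nonseparable spaces are graphs of maximally monotone operators on,
say, $\ell^1$?
\item Must a maximally monotone operator that is bounded on bounded sets have
full domain?
\end{enumerate}

\end{document}
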